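# Betti numbers of the components of SO(p,q) surface group representations, and their stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $2<p<q-1$, the moduli space of $\mathrm{SO}(p,q)$-Higgs bundles in genus $g$ has $3\cdot2^{2g+1}$ connected components. We extend this count from degree zero to a range of degrees linear in $g$, by computing the rational Betti numbers of the orbifold locus of every component. For $p\ge13$ and large $g$ the range is optimal: the formula holds below degree $(4p-6)(g-1)$ and fails in that degree.

## 1. Introduction

The first invariant of a representation variety is its set of components. For $\mathrm{SO}(p,q)$ with $2<p<q-1$, this set was found by Aparicio-Arroyo, Bradlow, Collier, García-Prada, Gothen and Oliveira [1, 2]. There is one component for each topological type, and there are $2^{2g+1}$ further, exotic, components. These are now known to consist of positive representations [7, 12] and to arise from a general Cayley correspondence [9].

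Much less is known in higher cohomological degree. Hitchin's Morse-theoretic method [14] gives Betti numbers for some real groups of small rank (see for instance [18]). Ballandras and García-Prada [5] compute the intersection cohomology of certain higher Teichmüller components.

Here we treat all components for $\mathrm{SO}(p,q)$. One might expect the low-degree cohomology of a non-exotic component to be given by the formula of Atiyah and Bott [4]. This fails already in degree two. An exotic Higgs field contains a chain of isomorphisms between line bundles. If these maps are allowed to vanish, one obtains strata in the other components whose codimension does not grow with $g$. We show that these strata give the only correction, in a range which we determine exactly for most $p$.

We count points over finite fields, following Harder and Narasimhan [13]. The error terms are controlled by Simpson's filtrations [16] and by varying a stability parameter for chains, as in [3]. The division into a main body and a cusp is borrowed from arithmetic statistics [8, 11]. In particular, Shankar, Siad, Swaminathan and Varma [15] found that, for symmetric matrices over $\mathbb Z$, the cusp and the main body produce the same product of zeta values. Corollary 3.1 is a topological counterpart of their result.

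## 2. The main result

Let $\Sigma$ be a closed Riemann surface of genus $g\ge2$, with canonical bundle $K$. Throughout,
$$2<p<q-1,\qquad \gamma=g-1,\qquad n=q-p+1 .$$

**Definition 2.1.** An $\mathrm{SO}(p,q)$-Higgs bundle consists of orthogonal bundles $V,W$ of ranks $p,q$, an isometry $\det V\cong\det W$, and a map $\eta:W\to V\otimes K$. Put $E=V\oplus W$ and $\varphi=\eta+\eta^*$. It is *stable* if every nonzero isotropic $\varphi$-invariant subbundle $N_V\oplus N_W$ has negative degree.

Let $\mathcal M$ be the moduli space. Its sectors are labelled by $(a,b,c)=(sw_1(V),sw_2(V),sw_2(W))$.

**Theorem 2.2** ([1, 2]). *The components of $\mathcal M$ are one component $\mathcal M^{a,b,c}_{\rm top}$ in each sector, and the exotic components*
$$\mathcal M^{a,c}_{\rm ex}\cong\mathcal M^{a,c}_{K^p}(\mathrm{SO}(1,n))\times\bigoplus_{j=1}^{p-1}H^0(K^{2j}).$$
*The latter lie in the sector $(a,0,c)$ for $p$ odd, and $(0,0,c)$ for $p$ even.*

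Let $\mathcal M^s\subset\mathcal M$ be the open set of representations with finite centralizer. It consists of the stable Higgs bundles with vanishing obstruction space $\mathbb H^2$, and it is an orbifold of dimension $\gamma\binom{p+q}2$. For a union of components $\mathcal X$, let $P(\mathcal X)$ be the rational Poincaré polynomial of $\mathcal X\cap\mathcal M^s$, in the variable $t$.

Define
$$Z_s^0(x)=\frac{(1+xt^{2s-1})^{2g}}{(1-xt^{2s-2})(1-xt^{2s})},\qquad Z_s^a(x)=(1+xt^{2s-1})^{2g-2}\quad(a\ne0).$$
Let $B^a_\rho(\epsilon)$ be $\prod_{1\le j<\rho/2}Z^0_{2j}(1)$, multiplied by $Z^a_{\rho/2}(\epsilon)$ if $\rho$ is even. For odd $\rho$ we write $B_\rho$. Put
$$\mathsf T^a=\tfrac12\sum_{\epsilon=\pm1}B^a_p(\epsilon)B^a_q(\epsilon),\qquad \mathsf E^a=\tfrac12\sum_{\epsilon=\pm1}B^a_n(\epsilon).$$
These are the Atiyah–Bott series for $\mathrm S(\mathrm O(p)\times\mathrm O(q))$ and $\mathrm O(n)$.

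**Definition 2.3.** Let $\mathfrak Q^\rho_m$ be the stack of triples $(M,U,v)$, where $M$ is a line bundle of degree $m$, $U$ is an orthogonal bundle of rank $\rho$ with fixed determinant and $sw_2$, and $v\in H^0(U\otimes M)$ satisfies $(v,v)\not\equiv0$. Let $\mathsf R_m$ be the virtual Poincaré series of $\mathfrak Q^{n+1}_m$ for trivial determinant, defined using the weight filtration on cohomology.

By Lemma 4.2, $\mathsf R_m$ does not depend on $sw_2$, and for $n$ odd
$$\mathsf R_m=B_n\cdot[y^{2m}]\sum_{a}Z_1^a(y)Z^a_{(n+1)/2}(y).\tag{2.1}$$
The correction term is
$$\mathsf S^a(x)=\prod_{1\le j<p/2}Z^0_{2j}(x^j)Z^0_{n+2j-1}(x^j)\cdot\begin{cases}\mathsf E^a&p\text{ odd},\\ \sum_{m\ge0}x^{pm/2}t^{2(p-2)m}\mathsf R_m&p\text{ even},\ a=0,\\0&p\text{ even},\ a\neq0.\end{cases}$$

Finally, set $\sigma_p=\min\{2p-3,\binom{\lceil p/2\rceil+1}2-1\}$. We call $p$ *large* if $p=11$ or $p\ge13$. Then $\sigma_p=2p-3$ if $p$ is large, and $\sigma_p\le2p-4$ otherwise.

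**Theorem 2.4 (Main Theorem).** *Consider the identities*
$$P(\mathcal M^{a,c}_{\rm ex})=\mathsf E^a,\qquad P(\mathcal M^{a,b,c}_{\rm top})=\mathsf T^a+\sum_{k\ge1,\ k\equiv b\ (2)}[x^k]\,\mathsf S^a(x).\tag{2.2}$$

1. *They hold in all degrees less than $2\sigma_p(g-1)-2pq$.*
2. *If $p$ is large and $g\ge g_0(p,q)$, they hold in all degrees less than $(4p-6)(g-1)$. This is optimal: for $b\equiv g \pmod 2$, the coefficient of $t^{(4p-6)(g-1)}$ in $P(\mathcal M^{a,b,c}_{\rm top})$ exceeds the predicted one by at least $2^{2g}-1$.*

*Remark 2.5.* In these degrees the same numbers are the intersection Betti numbers of the closure of $\mathcal X\cap\mathcal M^s$; see §4.1.

## 3. Special cases

### 3.1. The case of $p+q$ even

Set $x=1$ and, for $p$ even, use (2.1). The factors regroup to give $\sum_a\mathsf S^a(1)=\sum_a\mathsf T^a$. The constant terms $\mathsf S^a(0)$ account for the exotic components.

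**Corollary 3.1.** *If $p+q$ is even, then $P(\mathcal M)=6\sum_a\mathsf T^a$ in the range of Theorem 2.4. This is $3/2$ times the Atiyah–Bott series summed over all sectors. For $p,q$ odd it reads*
$$P(\mathcal M)=3\cdot2^{2g+1}\,B_pB_q .$$

The constant term is the component count of Theorem 2.2.

### 3.2. Degree two

**Corollary 3.2.** *Suppose $\sigma_p\gamma\ge pq+2$. The second Betti number of $\mathcal M^{a,b,c}_{\rm top}\cap\mathcal M^s$ is $2$ plus the number of exotic components in the sector $(a,b+1,c)$.*

Indeed, the only terms of degree two are $2t^2$ from $\mathsf T^a$ and those coming from $xt^2$ in $Z^0_2(x)$. For $p$ even and $(a,b)=(0,1)$, this Betti number is $2^{2g}+2$.

### 3.3. The remaining cases

If $p$ is even and $q$ is odd, we have no product formula for $\mathsf R_m$. It is determined by the explicit character sum in Lemma 4.2.

For $p=3,\dots,12$ the values of $\sigma_p$ are $2,2,5,5,9,9,14,14,19,20$. Among these we prove optimality only for $p=11$.

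## 4. The counting theorem and its proof

Put $D=\sigma_p\gamma$. Put $D^+=D+\gamma$ if $p$ is large, and $D^+=D$ otherwise. We often omit tensor product signs.

Dimension estimates are made for stacks over $\mathbb C$. We then specialize $\Sigma$, and the finitely many constructible loci involved, to a finite field of large characteristic. We take the field large enough that $\sqrt{-1}$, all square roots of $\mathcal O_\Sigma$ and all relevant irreducible components are defined over it. Let $\mathbb F_Q$ run through its finite extensions.

The *volume* of a locus in a stack of expected dimension $N$ is $Q^{-N}\sum_x|\mathrm{Aut}\,x|^{-1}$, summed over its $\mathbb F_Q$-points. The *value* of a series from §2 is obtained by replacing $t^2$ by $Q^{-1}$, $\mathsf R_m$ by $\operatorname{vol}\mathfrak Q_m^{n+1}$, and $Z^a_s(x)$ by $L(xQ^{-s},\chi_a)$. Here $\chi_a$ is an unramified quadratic character representing $a$, with $\chi_0=1$.

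**Theorem 4.1.** *For each component $\mathcal X$, the volume of $\mathcal X\cap\mathcal M^s$ equals the value of the right side of (2.2), up to an error $O(Q^{-D+pq})$. If $p$ is large and $g\ge g_0(p,q)$, the error is $O(Q^{-D})$. For $\mathcal M_{\rm top}^{a,b,c}$ with $b\equiv g$, it is then $\nu Q^{-D}+O(Q^{-D-1/2})$ with $\nu\ge2^{2g}-1$.*

### 4.1. From volumes to Betti numbers

A reductive representation with infinite centralizer lies in a maximal proper Levi subgroup $L$ of $\mathrm{SO}(p+q,\mathbb C)$. The character variety of $L$ has dimension $2\gamma\dim L+2$, and $L$ has codimension at least $2(p+q-2)$. The real character variety maps finitely to the real points of the complex one. So the boundary of $\mathcal M^s$ in its closure has complex codimension at least $2(p+q-2)\gamma-1>2D$. Hence
$$H^k(\mathcal M^s)=IH^k(\overline{\mathcal M^s})\qquad(k\le2D).$$

The Hitchin map is proper, so the direct image of the intersection complex is pure [6]. It is equivariant for a $\mathbb C^*$-action contracting the base, so its cohomology equals its stalk at the origin. The weights of $IH^k$ are therefore both at least $k$ and at most $k$.

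Thus $H^k(\mathcal M^s)$ is pure for $k\le2D$. For every $k$ it has weights at least $k$, since $\mathcal M^s$ is an orbifold. The volume is $\sum_k(-1)^k\operatorname{tr}(\mathrm{Frob}^{-1}|H^k)$. Comparing eigenvalues of each absolute value as $Q$ varies, we see that Theorem 4.1 implies Theorem 2.4.

### 4.2. Orthogonal bundles

Consider orthogonal bundles of rank $\rho$ with an isotropic subbundle of rank $r$ and degree $d$. By Riemann–Roch, the dimension of their stack is less than that of all orthogonal bundles by
$$\kappa_\rho(r,d)=(\rho-r-1)(d+r\gamma)-\tbinom r2\gamma .$$
For $\rho\ge3$, $1\le r\le\rho/2$ and $d\ge0$, concavity in $r$ gives
$$\kappa_\rho(r,d)\ge\max(1,\rho-3)\gamma+d,\qquad \kappa_\rho(r,0)\ge(\rho-2)\gamma\quad\text{if }\rho\ne4,6.\tag{4.1}$$
Orthogonally decomposable bundles have codimension at least $(\rho-1)\gamma$. Semistable bundles with a prescribed Jordan–Hölder factor of rank $j$ have codimension at least $\binom j2\gamma$, since the moduli of that factor are lost.

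We repeatedly use the following *open orbit principle*. If a linear group has an open orbit in a representation, then the stack of principal bundles with a section generically in that orbit is smooth of the expected dimension. Indeed, the differential in the deformation complex has torsion cokernel, so $\mathbb H^2=0$.

By Witt's theorem this applies to $\mathfrak Q^\rho_m$, also after adding an isotropic $R\subset U$ of rank $s$ and degree $e$. Adding $R$ lowers the dimension by
$$\kappa_\rho(s,e)\quad\text{if }R\not\perp v,\qquad \kappa_{\rho-1}(s,e)+sm\quad\text{if }R\perp v.\tag{4.2}$$

Write $U^+$ for the positive-slope part of the Harder–Narasimhan filtration of $U$. The subbundles $U^+$ and $(v^\perp)^+$ are isotropic, and their ranks and degrees stratify our stacks of infinite type. The strata are iterated fibrations in affine space stacks over stacks of bounded volume, and their codimensions grow linearly with the degree. So discarding the strata of codimension at least $k$ changes volumes by $O(Q^{-k})$.

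We need two consequences of the fact that spin groups have Tamagawa number one [17].

- **The mass formula.** Fix the determinant, with character $\chi=\epsilon^{\deg}\chi_a$. For $\rho\ge3$, each of the two components of the stack of orthogonal bundles has volume $\beta$ equal to the value of $B^a_\rho(\epsilon)$. Averaging over $\epsilon$ gives the values of $\mathsf T^a$ and $\mathsf E^a$.
- **Siegel's formula.** Let $\rho\ge4$ and $0\ne f\in H^0(M^2)$. The average number of $v\in H^0(UM)$ with $(v,v)=f$ is $Q^{\rho(m-\gamma)-(2m-\gamma)}\prod_x\delta_x(f)$, where the $\delta_x$ are the local densities. This holds on each spinor genus, hence on each component.

**Lemma 4.2.** *For $\rho\ge4$,*
$$\operatorname{vol}\mathfrak Q^\rho_m=\beta\,Q^{-2m}\,[T^{2m}]\,\tfrac12\sum_{\omega^2=1}\Lambda(T,\omega),$$
*where $\omega$ runs over Hecke characters. If $\rho=2k$, only unramified $\omega$ occur, and*
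$$\Lambda=L(T,\omega)L(Q^{1-k}T,\omega\chi)/L(Q^{-k},\chi).$$
*If $\rho=2k+1$ and $\omega$ has conductor $\mathfrak f$, then*
$$\Lambda=\chi(\mathfrak f)Q^{-k\deg\mathfrak f}L(T,\omega)L(Q^{2-\rho}T^2,1)/L(Q^{1-\rho}T,\omega).$$
*For $\rho\ge5$, the difference $\beta^{-1}\operatorname{vol}\mathfrak Q^\rho_m-\operatorname{vol}\mathrm{Pic}^m$ is $O(Q^{-m})$. For $m=\gamma$ it equals $(2^{2g}-1)Q^{-\gamma}+O(Q^{-\gamma-1/2})$.*

*Proof.* A pair $(M,f)$ gives an integral idèle which is a square in the idèle class group. Detect this condition with quadratic characters. Siegel's formula then gives the first identity, with
$$\Lambda=\prod_x\int_{\mathcal O_x}\delta_x(f)\,\omega_x(f)\,T^{\deg x\cdot\operatorname{ord}f}d^\times f .$$
The factor $\frac12$ reflects $|\mathrm{Pic}/2|=2|\mathrm{Pic}[2]|$.

Let $Q_x=Q^{\deg x}$ and let $\pi$ be a uniformizer. Then $\delta_x(f)=\sum_jQ_x^{(2-\rho)j}\delta'_x(f/\pi^{2j})$, where $\delta'_x$ is the density of primitive vectors. Counting points on quadrics gives:

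| $\delta_x'(f)$ | $f$ a unit | $f\in\pi\mathcal O_x$ |
|---|---|---|
| $\rho=2k$ | $1-\chi(x)Q_x^{-k}$ | $(1-\chi(x)Q_x^{-k})(1+\chi(x)Q_x^{1-k})$ |
| $\rho=2k+1$ | $1+\chi(x)\left(\frac fx\right)Q_x^{-k}$ | $1-Q_x^{1-\rho}$ |

Summing the geometric series gives the formulas for $\Lambda$.

For $\rho\ge5$, apply Cauchy's formula on $|T|=Q^{-1/2}$. There, the $L$-factors other than $L(T,\omega)$ are $1+O(Q^{-1/2})$. For nonconstant $\omega$, the Riemann hypothesis gives $|L(T,\omega)|\le2^{2\gamma+\deg\mathfrak f}$. The contributions to the coefficient of $T^{2m}$ are as follows.

- The ramified characters give $O(Q^{m-1})$ in total.
- The two constant characters give the residue $Q^{2m}\operatorname{vol}\mathrm{Pic}^m$, plus $O(Q^{m-1/2})$.
- Each of the other $2(2^{2g}-1)$ unramified characters gives $\frac12[T^{2m}]L(T,\omega)+O(Q^{m-1/2})$.

The last coefficient is $O(Q^m)$. By the functional equation it is $Q^\gamma$ when $m=\gamma$. ∎

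### 4.3. Filtrations and the index

A *filtration* of a Higgs bundle will mean increasing integer filtrations of $V$ and $W$ with
$$E_{\le j}^\perp=E_{\le-j-1},\qquad\varphi E_{\le j}\subset E_{\le j+1}K.$$
Its associated graded $\bigoplus E_j$ is a *Hodge bundle*, whose *type* is the list of ranks and degrees of the $V_j$ and $W_j$. The next lemma is the orthogonal form of Simpson's construction [16].

**Lemma 4.3.** *A semistable Higgs bundle has a filtration maximizing $-\sum j\deg E_j$. Any such filtration has semistable associated graded.*

*Proof.* The quantity equals $\sum\deg E_{\le j}$. If $E_{\le j}=E_{\le j+1}$, this subbundle is invariant and has degree at most zero. At most $p+q$ other terms occur, so a maximum exists.

Suppose the graded is unstable. Its maximal destabilizing Higgs subbundle $N$ is homogeneous and isotropic. Refine the filtration by lowering the weights of $N$ by $\frac12$ and raising those of $\operatorname{gr}E/N^\perp$ by $\frac12$. This increases the quantity by $\deg N$.

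Now round half-integers to even integers on $V$ and odd integers on $W$, or conversely. Both roundings are filtrations, and the refined value is the average of their values. This contradicts maximality. ∎

For a Hodge bundle put $\mathfrak h=\Lambda^2V\oplus\Lambda^2W$, $\mathfrak m=V\otimes W$ and $C_j=[\mathfrak h_j\to\mathfrak m_{j+1}K]$. Its *index* is
$$i=-\sum_{j\ge1}\chi(C_j)=\sum_{j\ge1}(\gamma\operatorname{rk}\mathfrak h_j-\deg\mathfrak h_j)+\sum_{j\ge2}(\gamma\operatorname{rk}\mathfrak m_j+\deg\mathfrak m_j).\tag{4.3}$$
The stack of Hodge bundles of a given type has expected dimension $-\chi(C_0)$. The *depth* of a locus $\mathcal Y$ in this stack is $i-\chi(C_0)-\dim\mathcal Y$.

Filtered objects with a given graded are built in stages $j=-1,-2,\dots$. At stage $j$ there is an obstruction in $\mathbb H^2(C_j)$, and the lifts form a torsor under $[\mathbb H^1(C_j)/\mathbb H^0(C_j)]$. Consequently:

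**(F)** The Higgs bundles with graded in $\mathcal Y$ have codimension at least $\operatorname{depth}\mathcal Y-\max_{\mathcal Y}\sum_{j<0}h^2(C_j)$. If these obstruction spaces vanish, the filtered objects contribute volume exactly $Q^{-i}\operatorname{vol}\mathcal Y$.

The space $\mathbb H^2(C_j)$ is dual to the space of sections $\psi$ of $\mathfrak m_{-j-1}$ commuting with $\varphi$. In the semistable case such endomorphisms have constant rank, so $h^2(C_j)\le\operatorname{rk}\mathfrak m_{j+1}$. Hence:

**(F′)** The semistable locus has depth at least $i-\operatorname{rk}\mathfrak m_1$. A semistable locus of depth at least $k-\operatorname{rk}\mathfrak m_1$ accounts for codimension at least $k-pq$ in $\mathcal M^s$.

### 4.4. Types of small index

A *row* $a$ is a string of boxes of consecutive integer weights, labelled alternately $V$ and $W$. It has length $l_a$, centre $s_a$ and top weight $u_a$. Its sign $\epsilon_a$ is $+1$ if the top box is labelled $V$, and $-1$ otherwise. The dual row $a^*$ has the opposite weights. A *diagram* is a collection of rows. A box of weight $j$ in $a$ is given degree $2\gamma(s_a-j)$, so every diagram has a type.

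**Lemma 4.4.** *The degrees of a semistable Hodge bundle are a convex combination of those of self-dual diagrams with the same ranks. If a row of length $l$ occurs, then $\varphi^{l-1}\neq0$ on the summand containing its bottom box. Without orthogonal structures the same holds in total degree zero, with arbitrary diagrams.*

*Proof.* First ignore the orthogonal structure. For real $\alpha\le2\gamma$, define stability using $\sum_j(\deg E_j+\alpha j\operatorname{rk}E_j)$, and let $\mu_\alpha$ be the slope of $E$. Let $\delta_\alpha$ be the vector with entries $\deg V_j+(\alpha j-\mu_\alpha)\operatorname{rk}V_j$, and likewise for $W$.

We show by induction on the rank that, for $\alpha$-semistable $E$, the vector $(\delta_\alpha,2\gamma-\alpha)$ lies in the convex cone spanned by the vectors $(\text{degrees of a diagram},2\gamma)$. This vector is affine in $\alpha$, and $E$ is semistable on a closed interval of parameters. So it suffices to examine the ends of the interval.

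- At a finite endpoint below $2\gamma$, $E$ is not stable. Apply induction to its Jordan–Hölder factors.
- At $\alpha=2\gamma$, the field $\varphi$ is an endomorphism of $\bigoplus E_jK^j$ and preserves its Harder–Narasimhan filtration. So this bundle is semistable, and $\delta_\alpha=0$.
- Suppose the interval is unbounded below. The Jordan blocks of $\varphi$ at the generic point are graded direct summands, so semistability as $\alpha\to-\infty$ forces them to have a common centre. Their diagram gives the direction of the ray.

Every row obtained is a Jordan block of a subquotient, which gives the second assertion. In the orthogonal case, a stable subobject $N$ of slope zero is either an orthogonal summand or isotropic. If it is isotropic, use dual diagrams for $N$ and $N^*$, and induction for $N^\perp/N$. ∎

The index is affine in the degrees, so we evaluate it on diagrams. By the Clebsch–Gordan rule, $a\otimes b$ is a sum of rows with centre $s_a+s_b$ and lengths $l_a+l_b-1-2\tau$, for $0\le\tau<\min(l_a,l_b)$. The top box lies in $\mathfrak h$ exactly when $\epsilon_a\epsilon_b=(-1)^\tau$. In $\Lambda^2a$ only odd $\tau$ occur.

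In (4.3), an $\mathfrak h$-box cancels against the $\mathfrak m$-box above it. Thus $i/\gamma$ is the total *cost* of the rows of $\Lambda^2E$, where a row of length $l$ costs

- $l$ if its top is an $\mathfrak h$-box of weight at least $1$, and
- a further $l$ if its bottom is an $\mathfrak m$-box of weight at least $2$.

**Lemma 4.5.** *Suppose a self-dual diagram has boxes of positive weight with both labels, and has no row of length $2p-1$ and sign $+1$. Then its cost is at least $2p-3$.*

*If $p\ge5$, then either the cost is at least $2p-2$, or the bound holds without counting products of two rows which both have sign $-1$ and nonnegative centre.*

*Proof.* Group the rows into orbits: centred rows, and pairs $\{b,b^*\}$ with $s_b>0$. Once a row $a$ is chosen, let $N(O)$ count the boxes of $O$ labelled like the top of $a$. Then
$$2N(O)=\sum_{b\in O}(l_b+\epsilon_a\epsilon_b),\qquad\sum_ON(O)\in\{p,q\}.$$
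If $l_a\ge2$ and $s_a+s_b\ge0$, the term $\tau=0$ or $\tau=1$ gives
$$\operatorname{cost}(a\otimes b)\ge l_b+\epsilon_a\epsilon_b,\tag{4.4}$$
except when $l_a=2$ and $b$ is a copy of $a^*$.

*Case 1: some row has $l_a\ge2$, $s_a>0$ and $u_a\ge2$.* Choose it with $s_a$ maximal. Then $s_a\ge|s_b|$ whenever $l_b\ge2$.

The orbit $\{a,a^*\}$ alone costs at least $2N-3$. Indeed, $a\otimes a^*$ costs at least $2l_a-1$ for $l_a$ odd and $2l_a-3$ for even $l_a\ge4$, while $\Lambda^2a$ costs $1$ for $l_a=2$.

Every other orbit $O$ costs at least $2N(O)$ against $\{a,a^*\}$. This follows from (4.4), with two exceptions:

- If $l_a=2$ and $b$ is a copy of $a$, then $a\otimes b$ costs $3+1$.
- If $b$ is a single box of sign $\epsilon_a$ with $s_b>s_a$, then $a\otimes b$ costs at least $4$ for $l_a\ne3$. For $l_a=3$, both $a\otimes b$ and $a^*\otimes b$ cost $3$.

The total is at least $2p-3$ if $\epsilon_a=1$, and at least $2q-3$ otherwise.

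If Case 1 fails, every non-centred row of length at least two has length two and weights in $[-1,1]$.

*Case 2: Case 1 fails and some centred row has $l_a\ge5$.* Now $2N(\{a\})-3=l_a-2$ must be recovered from the other orbits. For $N(O)>0$, the excess of $\operatorname{cost}(a\otimes O)$ over $2N(O)$ is at least

- $l_a-2$ if $O$ is a centred row,
- $2l_a-4$ if $O$ is a pair of rows of length two,
- $l_a-4$ if $O$ is a pair of single boxes.

Some such orbit exists, by the hypothesis and because $q\ge p+2$. We are done unless all are of the last kind, and then the total is at least $2\sum N(O)-5$.

For $\epsilon_a=-1$ this is at least $2p-1$. For $\epsilon_a=1$, take a single $V$-box $b$ with $s_b\ge1$. If $s_b=1$, then $a\otimes b^*$ costs a further $l_a$. If $s_b\ge2$, there are at least five single $W$-boxes. Three of them have nonnegative weight, and each costs $1$ against $b$.

*Case 3: all rows of length at least two have weights in $[-1,1]$.* Let $u,u'\ge1$ be the largest weights of $V$ and $W$. Choose rows $a,a'$ topped by such boxes, of length one if possible. Let $r,r'$ count the single $V$-boxes of weight $u$ and the single $W$-boxes of weight $u'$. Let $\nu$ and $\nu'=\nu+q-p$ count the rows of sign $+1$ and $-1$.

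The row $a$ costs at least $l_a+l_b-1$ against each other row $b$ of its sign, apart from $r$ single boxes of weight $-u$. The same holds for $a'$. The single boxes of largest weight cost a further $rr'$. Since $(l_a-1)r=(l_{a'}-1)r'=0$, the total is at least
$$p+q-3+(r-1)(r'-1)+(l_a-1)(\nu-2)+(l_{a'}-1)(\nu'-2).$$
If $r\ge1$, this is at least $p+q-3$, because $\nu'\ge2r+2$.

If $r=0$, it is at least $p+q-5-r'+\nu$. Let $\nu''$ count the rows of sign $-1$ and length at least two. Then $2r'\le\nu'-\nu''$ and $p\le2\nu+\nu''$, so the cost is at least $2p-4+p/4$. Since the cost is an integer, both assertions follow. ∎

Call a filtration *tame* if one of $V,W$ lies in weight $0$ and the other in weights $-1,0,1$.

Call it *cuspidal* if its negative part consists of line bundles $L_j$ of weight $j-p$, for $1\le j\le p-1$, alternately in $V$ and $W$ with $L_1\subset V$, and $\operatorname{gr}\varphi^{2p-2}\ne0$ on $L_1$. Put $\lambda_j=\deg L_j$, $\lambda_p=0$, and
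$$k_j=2\gamma+\lambda_{j+1}-\lambda_j\ge0,\qquad|k|=\sum_{j<p}\lceil j/2\rceil k_j .$$
The first $r\le p/2$ line bundles of $V$ have total degree
$$y_r=2r(p-r)\gamma-\sum_j\min(r,\lceil j/2\rceil)k_j.\tag{4.5}$$
In particular $|k|$ depends only on the filtration of $V$, and $|k|\equiv sw_2(V)$.

**Proposition 4.6.** *A cuspidal filtration has index $\sum e_jk_j$, where $e_j=n+j-1$ for odd $j<p-1$, and $e_j=j-1$ otherwise.*

*Suppose a stable Higgs bundle has a non-tame filtration with semistable graded and $i<D$. Then it has a cuspidal filtration with $|k|<D$.*

*Proof.* Suppose $W$ lies in weight zero. Then $V_{\le-2}$ is isotropic and invariant. It has degree zero, since it gives a direct summand of the semistable graded. So it vanishes, and the filtration is tame. The same holds with $V$ and $W$ exchanged.

Hence both have positive weights. By Lemmas 4.4 and 4.5, $V$ has rank one in each of the weights $1-p,3-p,\dots,p-1$, and $\operatorname{gr}\varphi^{2p-2}\ne0$ on $L_1=V_{\le1-p}$. As before, $W_{\le-p-1}=0$.

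In the graded, let $L_j$ be the saturated image of $L_1$ under $\varphi^{j-1}$, for $j<p$. Extend the notation by $\lambda_{2p-j}=-\lambda_j$, so that $k_{2p-1-j}=k_j$. Numerically, the graded is the sum of a chain of $2p-1$ line bundles of degrees $\lambda_j$ and a self-dual graded part $X$ of $W$ of rank $n$. For $w<0$, $X_w$ is a quotient Hodge bundle, so $\deg X_w\ge0$. We evaluate (4.3) in three parts.

- The part $\Lambda^2X$ is nonnegative, because $\deg(\Lambda^2X)_{<0}$ is a nonnegative combination of the $\deg X_w$ with $w<0$.
- Pair each even $j$ with $j+1$. Each unit of rank of $X_w$ then contributes $\sum k_j$, summed over even $j>p-w$. This is nonnegative. For $w\ge0$ it is at least the sum of the $k_j$ over odd $j<p-1$, with equality for $w=0$.
- Inside the chain, pair $(j,j')$ with $(j+1,j')$, where $j<j'$, $j\equiv j'$ and $j+j'\ge2p+2$. Each pair contributes $k_j$. For $j<p$, the terms $k_j$ and $k_{2p-1-j}$ occur $\lfloor\frac{j-1}2\rfloor+\lfloor\frac j2\rfloor=j-1$ times in total.

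With $X$ in weight zero, this proves the first assertion. In general $\operatorname{rk}X_{\ge0}\ge2$, so $i\ge|k|$.

Finally, saturate $L_1+\varphi L_1+\dots+\varphi^{j-1}L_1$ in $E$ for each $j<p$, and add the orthogonal complements. This is a cuspidal filtration. It induces the given filtration of $V$, so it has the same $|k|$. ∎

### 4.5. The cusp

Let $\mathfrak C_k$ be the stack of cuspidally filtered Higgs bundles with invariants $k=(k_j)$. Its graded objects form the stack
$$\mathfrak G_k=\prod_{j\le p-1}\mathrm{Sym}^{k_j}\Sigma\times\mathrm{Bun}_{\mathrm O(n)}\quad(p\text{ odd}),\qquad \mathfrak G_k=\prod_{j\le p-2}\mathrm{Sym}^{k_j}\Sigma\times\mathfrak Q^{n+1}_{k_{p-1}}\quad(p\text{ even}).$$
Prescribing $c$ amounts to prescribing $sw_2(W_0)$. Summing over symmetric products shows that, for fixed $(a,c)$, the value of $\mathsf S^a(x)$ is
$$\sum_kx^{|k|}Q^{-\sum e_jk_j}\operatorname{vol}\mathfrak G_k.\tag{4.6}$$

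**Proposition 4.7.** *For $|k|<D$, the images of the $\mathfrak C_k$ are disjoint. Each meets $\mathcal M^s$ in volume $Q^{-i}\operatorname{vol}\mathfrak G_k+O(Q^{-(2p-1)\gamma})$. The same holds over each component of $\mathfrak G_k$.*

*Proof.* Write $\lambda=\lambda_1=2(p-1)\gamma-\sum k_j$. Put $m=k_{p-1}$ for $p$ even, and $m=0$ for $p$ odd. Let $X\subset W_0$ be the kernel of $\operatorname{gr}\varphi$ on $W$; it has rank $n$. From $|k|<(2p-3)\gamma$ and (4.5) we obtain
$$y_r>r\gamma\ \ (1\le r\le p/2),\qquad i+\lambda\ge(2p-2)\gamma,\qquad\lambda>m,\qquad\lambda+\lambda_j>0\ \ (j<p\text{ even}).$$
Also $y_{p-r}=y_r$. So the graded of $(V,A)$, where $A=\varphi^2|_V$, is a stable $K^2$-twisted Higgs bundle.

*Uniqueness.* Given two such filtrations, take the least $\delta$ with $V_{\le j}\subset V'_{\le j+\delta}$ for all $j$. The identity induces a nonzero map between the stable graded objects, which is therefore an isomorphism. So both filtrations have the same $L_1$, and $L_1$ determines them.

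*Obstructions.* Let $\psi$ be a homogeneous section of $\mathfrak m$ on the graded, commuting with $\varphi$. Generically $A$ is regular nilpotent, so $\psi\varphi|_V=fA^j$ with $f$ meromorphic. Suppose this is nonzero. Then $j\ge1$, because $\varphi$ kills $V_{p-1}$.

Comparing degrees gives $y_{p-j}\le(p-j)\gamma$, so $j<p/2$. Then $\psi^2|_V=f^2A^{2j-1}\ne0$, which gives $y_{p-2j+1}\le0$, a contradiction.

Hence $\psi V\subset X$ and $\psi A=0$. So $\psi$ is determined by a map $L_1\to X$, and
$$\sum_jh^2(C_j)\le h^0(L_1^{-1}X).$$

A nonzero map $L_1\to X$ saturates to an isotropic line bundle of degree $e\ge\lambda$. By (4.1) and (4.2), the graded objects equipped with such a map have dimension less than $\dim\mathfrak G_k$ by at least
$$(\gamma+e)+\gamma-(e-\lambda)=2\gamma+\lambda.$$
This count includes the excess allowed by (F). So the part of $\mathfrak C_k$ where $h^0(L_1^{-1}X)\ne0$ has codimension at least $i+\lambda+2\gamma\ge2p\gamma$.

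Elsewhere, the condition $\deg X^+\ge\lambda-m$ gives codimension at least $i+\gamma+\lambda\ge(2p-1)\gamma$. Discard both loci. Now all obstruction spaces vanish, and every subbundle of $W_0$ has degree less than $\lambda$. By (F), it remains to bound the non-stable points.

*Stability.* Let $N$ be a nonzero isotropic invariant subbundle of nonnegative degree, and let $r=\operatorname{rk}N_V$. Both $N_V$ and $\varphi N_W$ are $A$-invariant. So $\deg N_V\le-y_r$, and
$$\deg\varphi N_W\le2r'\gamma-y_{r'}\le r\gamma,$$
where $r'\le r$ is the rank of $\varphi N_W$. Therefore $R=N_W\cap\ker\varphi$ is nonzero and has nonnegative degree. It injects into $X$. Let $\bar R$ be its saturation there, of rank $s$ and degree $e\ge0$.

Fix the filtered bundles and $\bar R$, and translate $\eta$ by maps $\xi:W/W_{<0}\to L_1K$. The generic lift $R$ of $\bar R$ is determined by $\eta R\subset L_1K$, so it does not depend on $\xi$. The condition $(\eta+\xi)R=0$ is affine in $\xi$, with linear part the restriction to $H^0(\bar R^*L_1K)$.

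This restriction is surjective. Indeed, $H^1(W_{<0}L_1K)=0$ because $\lambda+\lambda_j>0$. Also $H^1(\bar R^\perp L_1K)=0$, because a nonzero map $L_1\to W_0/\bar R$ would give a subbundle of $W_0$ of degree at least $\lambda$. So the non-stable points have codimension at least
$$i+\kappa_n(s,e)+s(\lambda+\gamma)-e\ge2p\gamma.\qquad∎$$

### 4.6. The main body

For a tame filtration write $\{V,W\}=\{Y,U\}$, of ranks $\rho,\rho'$, with $U$ in weight zero. The graded is the sum of $Y_0$ and a chain $F\to U\to F^*$. Let $F$ have rank $r_0$ and degree $d_0$, so that $i=\kappa_\rho(r_0,d_0)$.

Semistability forces all quotients of $F$ to have nonnegative degree. So replacing $F$ by $F^+$ preserves the quantity in Lemma 4.3, and we may assume that $(F,Y_0,U)$ lies in the following stack $\mathcal B$:

- $F$ has positive slopes;
- $Y_0$ is semistable;
- $U$ has no isotropic subbundle of degree greater than $d_0$.

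Then $F=Y^+$, so the filtration is determined by $Y$.

Let $\mathcal B^\circ\subset\mathcal B$ be the locus where $U$ is stable as an orthogonal bundle and has no Jordan–Hölder factor in common with $Y_0$. If $r_0=0$, either bundle may serve as $U$. A Hodge bundle over $\mathcal B^\circ$ is *good* if its chain is stable.

The complement of $\mathcal B^\circ$ satisfies
$$i+\operatorname{codim}(\mathcal B\setminus\mathcal B^\circ)\ge D^+.\tag{4.7}$$
To see this, there are three cases. If neither $Y$ nor $U$ is orthogonally stable, use (4.1) twice. If one is a Jordan–Hölder factor of the other, the codimension is at least $\binom p2\gamma$. Otherwise $U$ is decomposable and $Y$ is not a stable vector bundle, which gives $(p+q-4)\gamma$.

**Lemma 4.8.** *The Higgs bundles with good graded of a given type meet $\mathcal M^s$ in volume $Q^{-i}\operatorname{vol}(\mathrm{good})+O(Q^{-2p\gamma})$.*

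*Proof.* A stable chain is an orthogonal sum of self-dual stable Higgs bundles, so it has no endomorphisms of nonzero weight. Also $\operatorname{Hom}(Y_0,U)=0$. So all obstruction spaces vanish, and (F) applies.

A subbundle $N$ violating stability must lift an isotropic degree zero subbundle of $Y_0$, and is killed by $\varphi$. The Higgs bundle $N^\perp/N$ is unobstructed for the same reasons as above. The extension data are unobstructed because $\operatorname{Hom}(N,U)=0$. By Riemann–Roch these objects have codimension at least $\kappa_{p+q}(\operatorname{rk}N,0)\ge2p\gamma$. ∎

Call a tame type *critical* if $p$ is large, $Y=V$ and $r_0=1$. A non-critical type with $d_0>\gamma$ has $i>D^+$. Indeed, $\kappa_\rho(r,\gamma)/\gamma$ is concave in $r$, and its values at $r=1,2,\lfloor\rho/2\rfloor$ are $2\rho-4$, $3\rho-10$ and $\binom{\lceil\rho/2\rceil+1}2-1$.

**Proposition 4.9.** *For a non-critical type with $d_0\le\gamma$, the Hodge bundles over $\mathcal B$ which are not good have depth at least $D^+-\operatorname{rk}\mathfrak m_1$. Moreover,*
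$$Q^{-i}\bigl(\operatorname{vol}(\mathrm{good})-\operatorname{vol}\mathcal B^\circ\bigr)=O(Q^{-D^++\operatorname{rk}\mathfrak m_1}).$$

*Proof.* By Riemann–Roch, $h^0(F^*UK)-h^0(FU)$ is constant on $\mathcal B$. So depths and volumes over a locus in $\mathcal B$ can be computed with maps $\psi:F^*\to U$ in place of Higgs fields. The term $\psi=0$ is covered by (4.7).

*Step 1: the maps $\psi\ne0$.* Factor $\psi$ through an injection $F'^*\to U$, where $F'\subset F$ has rank $r$ and degree $d\le d_0$. Let $R'\subset F'^*$ be the radical of the induced form, of rank $s$ and degree $e'$. Put $G=F'^*/R'$. Let $R\subset U$ be the saturation of $R'$, of degree $e$.

Set $x=e-e'\ge0$ and $y=d+e'=-\deg G\ge0$. Since $e\le d_0$, we have $|d|\le d_0$ and $x\le2\gamma$. Also $s\le r\le\rho/2$ and $r+s\le\rho'$.

By the open orbit principle, the depth is at least $\kappa_{\rho-2r}(r_0-r,d_0-d)+\Delta$. The first term is nonnegative, and
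$$\begin{aligned}\Delta&=\kappa_\rho(r,d)+\kappa_{\rho'}(s,e)-\chi(R'^*G)-\chi(R'^*R)-\chi(G^*R^\perp)\\&=\Bigl[r(p+q-r-1)-\tbinom r2-\tbinom{s+1}2\Bigr]\gamma+(\rho-\rho'-r+s)d+(\rho'-r-s-1)x+(s-1)y.\end{aligned}$$
The last two terms sum to at least $-2\gamma$. Hence
$$\Delta/\gamma\ge2p+(r-1)(p+q)-r^2-2r-\tbinom r2-\tbinom s2-2 .$$
For $r=2$ this is at least $3p+q-12\ge D^+/\gamma$. For $r\ge3$ it is at least $2p-2$, using $p+q\ge3r+s$. For $r=1$,
$$\Delta=(p+q-2)\gamma+(\rho-\rho'-2)d\quad(s=0,\ d\ge0),\qquad\Delta\ge(p+q-3)\gamma+(\rho-\rho')d\quad(s=1).\tag{4.8}$$
Both are at least $(2p-4)\gamma$, which suffices unless $p$ is large. If $p$ is large and $r_0\ge2$, the term $\kappa_{\rho-2}$ adds at least $(p-5)\gamma$. If $r_0=1$ and $Y=W$, then $d>0$ and $\Delta\ge(p+q-3)\gamma$.

*Step 2: non-stable chains over $\mathcal B^\circ$.* Subbundles of $F^*$ and isotropic subbundles of $U$ have negative degree. So there are $0\ne F'\subset F$, of rank $r$ and degree $d$, and an isotropic $R\subset U$, of rank $s$ and degree $e$, with
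$$\varphi F'\subset RK,\qquad0\le-e\le d.$$
We may assume that $F'$ has nonnegative slopes. We use
$$\kappa_{\rho'}(s,0)\ge(s-1)\gamma,\qquad\kappa_{\rho'}(s,e)\ge\tbinom{s-1}2\gamma\quad(s\ge1,\ e\ge-\gamma).$$

Suppose $r_0=1$. The locus $\varphi=0$ has the depth given by the first formula in (4.8). For $\varphi\neq0$, the open orbit principle gives depth at least
$$\kappa_\rho(1,d)+\kappa_{\rho'}(s,e)+(\rho'-s)(\gamma-d)-e.\tag{4.9}$$
This is affine in $(d,e)$. It is at least $(p+q-3)\gamma$ at $(0,0)$, and at least $(2\rho-3)\gamma$ at $(\gamma,0)$ and $(\gamma,-\gamma)$. This suffices.

Suppose $r_0\ge2$, and let $F/F'$ have rank $r''$ and degree $d''$. The fields with $\varphi F'\subset RK$ are sections of a bundle whose Serre dual is an extension with factors $(F/F')U$ and $F'R^*$.

Both factors have slopes in $[0,2\gamma]$. For such bundles Clifford's inequality gives $h^0\le\operatorname{rk}+\frac12\deg$ [10, Theorem 2.1]. So the depth is at least $\kappa_\rho(r_0,d+d'')+\Xi-\operatorname{rk}\mathfrak m_1$, where
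$$\Xi=rr''\gamma+r''d-rd''+\kappa_{\rho'}(s,e)+(\rho'-s)(r\gamma-d)-\tfrac12(re+sd+\rho'd'').$$
The bound is affine in $(d,e,d'')$, so we check the vertices of the allowed region. Note that $e=0$ if $s=0$, and $d''=0$ if $r''=0$.

- At $(0,0,0)$ we have $\Xi\ge\rho'\gamma$, so $\kappa_\rho+\Xi\ge(p+q-3)\gamma$.
- At $(0,0,\gamma)$ we have $\Xi/\gamma\ge r(\rho'-s)-\rho'/2\ge0$.
- At $(\gamma,0,0)$ and $(\gamma,-\gamma,0)$ we have $\Xi/\gamma\ge(r+1)r''+(r-1)(\rho'-s)-1\ge0$.

At the last three vertices, $\kappa_\rho(r_0,\gamma)\ge D^+$. ∎

**Proposition 4.10.** *For a critical type with $d=d_0\le2\gamma$, the semistable Hodge bundles which are not good have depth at least $D$. Moreover,*
$$Q^{-i}\bigl(\operatorname{vol}(\mathrm{good})-\operatorname{vol}\mathcal B^\circ\bigr)=O(Q^{-D-1/2})+\begin{cases}(2^{2g}-1)Q^{-D}&d=\gamma,\\0&d\ne\gamma.\end{cases}$$
*The semistable locus where $\mathbb H^2(C_j)\ne0$ for some $j<0$ has depth at least $D^+$.*

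*Proof.* Here $i=(p-2)(\gamma+d)$, and the Higgs field is a section $v$ of $F^{-1}WK$. Consider the product of $\mathfrak Q^q_m$ with the stack of bundles $Y_0$. In it, the conditions defining $\mathcal B^\circ$ fail only in codimension at least $(p-5)\gamma>\gamma$, by (4.1) and (4.2).

*The case $d\ge\gamma$.* Suppose $v$ is isotropic and the chain is semistable. Then $d=\gamma$ and $v$ spans a line bundle of degree $-\gamma$. Such a chain is not stable, and (4.9) gives depth $D$.

The non-isotropic sections form $\mathfrak Q^q_{2\gamma-d}$. Lemma 4.2 gives the volume estimate, since
$$i+2\gamma-d=D+(p-3)(d-\gamma).$$

*The case $d<\gamma$.* Follow the preceding proof. By (4.8) and (4.9), the isotropic $\psi\ne0$ and the non-stable chains with $v\ne0$ have depth greater than $D$. Two terms remain, and both carry the factor $Q^{-i-q(\gamma-d)}$.

- The non-isotropic $\psi$ form $\mathfrak Q^q_d$, and are added to the count.
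- The locus $v=0$ is subtracted from it.

By Lemma 4.2, these terms cancel to relative order $Q^{-d}$. This suffices, because
$$i+q(\gamma-d)+d=D+n(\gamma-d)>D.$$

*Obstructions.* An obstruction with $j<0$ is dual to an endomorphism of weight $0$ or $1$.

In weight $0$, the bundle $Y_0$ shares a factor with the chain, so we are outside $\mathcal B^\circ$. Where $d<\gamma$ and $H^0(FW)=0$, use (4.7). Elsewhere the depth is already at least $(2p-4)\gamma$, and the condition on $Y_0$ adds $(p-5)\gamma$.

In weight $1$, we have a nonzero map $F\to W$. It spans an isotropic line bundle $R$ of positive degree, and $R\not\perp v$ by semistability. Adding to $v$ this map times a general holomorphic one-form makes $v$ non-isotropic. So (4.2) gives depth at least $(p+q-4)\gamma$. ∎

### 4.7. Proof of Theorem 4.1

Divide $\mathcal M^s$ into three parts:

1. the cuspidal loci with $|k|<D$;
2. the loci with good graded, for the types of Propositions 4.9 and 4.10;
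3. the remainder $\mathcal R$.

The first two parts are disjoint. Indeed, the first has $y_1>\gamma$, and $y_2>2\gamma$ if $p\ge4$. The second has $\deg V^+\le\gamma$, or $\deg V^+\le2\gamma$ in the critical case.

By their construction in [1, 2], exotic Higgs bundles lie in $\mathfrak C_0$. The part of $\mathfrak C_0$ retained in Proposition 4.7 has one irreducible piece for each pair $(a,c)$, and this piece meets $\mathcal M^{a,c}_{\rm ex}$. So, up to the error in that proposition, the term $k=0$ belongs to the exotic components. All other terms belong to the components $\mathcal M_{\rm top}$.

By (4.6), the first part has the volume predicted by $\mathsf S^a$, up to the terms with $|k|\ge D$. Since $e_j\ge\lceil j/2\rceil$, these sum to $O(Q^{-D})$. For $p$ large, equality $e_j=\lceil j/2\rceil$ holds only for $j=2$. So the only omitted term of order $Q^{-D}$ has $|k|=k_2=D\equiv g-1$, and it is absent when $b\equiv g$.

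The quantities $Q^{-i}\operatorname{vol}\mathcal B^\circ$ are the volumes of disjoint loci in the stack of pairs $(V,W)$. These loci exhaust that stack outside codimension $D^+$. So the second part has the volume predicted by $\mathsf T^a$, with the errors found in §4.6.

By Lemma 4.3, Proposition 4.6, the estimates of §4.6 and (F′), the remainder $\mathcal R$ has codimension at least $D-pq$. This proves the first assertion.

Now let $p$ and $g$ be large. It suffices to prove $\operatorname{codim}\mathcal R\ge D$. The coefficient $\nu$ is then $2^{2g}-1$, from Proposition 4.10, plus the number of irreducible components of $\mathcal R$ of codimension $D$ in the given component.

Write $O(1)$ for a quantity bounded in terms of $p$ and $q$. Loci of depth at least $D^+-O(1)$ are harmless by (F′). Unobstructed loci of depth at least $D$ are harmless by (F). This disposes of all tame types. There remain the non-tame types with $i\ge D$, at semistable Hodge bundles with $\mathbb H^2\ne0$.

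Choose a self-dual Jordan–Hölder filtration of such a Hodge bundle. Its factors are pairs $N,N^*$, together with a middle term which we decompose orthogonally into stable factors. Let $C_0'\subset C_0$ be the subcomplex preserving this structure. The argument for (F) shows that the locus with given numerical invariants has depth at least
$$i-\chi(C_0/C'_0)-O(1).$$
Apply Lemma 4.4 to each factor. On a diagram, $-\chi(C_0/C_0')/\gamma$ is computed like the cost, using $\mathfrak h$-tops of weight $0$ and $\mathfrak m$-bottoms of weight $1$. In particular it is nonnegative.

Since $\mathbb H^2\ne0$, two distinct factors $G,\bar G$ are isomorphic after exchanging $V$ with $W$ and shifting weights.

Suppose one of them belongs to a pair $N,N^*$. Only finitely many twists of $N$ by degree zero line bundles preserve the coincidence. So the depth is at least $i+g-O(1)\ge D^+-O(1)$.

Otherwise both are in the middle term, and we use mirror diagrams for them. Then no row contains all the $V$-boxes, so Lemma 4.5 applies. Some row $b$ of $G\oplus\bar G$ has sign $-1$ and nonnegative centre. So does some row $b'$ of the other factors, since these have more $W$-boxes than $V$-boxes.

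The top of $b\otimes b'$ is an $\mathfrak h$-box of nonnegative weight. If its weight is positive, it adds to the cost. If its weight is zero, it adds to $-\chi(C_0/C_0')$, after replacing $b'$ by its dual if necessary. By the second assertion of Lemma 4.5,
$$i-\chi(C_0/C_0')\ge(2p-2)\gamma=D^+$$
on every diagram that occurs. By convexity the same holds for the Hodge bundle. ∎

## 5. Conjecture

The extra classes in degree $(4p-6)(g-1)$ arise when $V$ contains an isotropic line bundle of degree $g-1$, and this mechanism is present for every $p$. Our restriction on $p$ comes from the estimates of §4.6, chiefly the bound $d_0\le\gamma$. Our restriction on $g$ comes from error terms independent of $g$. We expect neither to be necessary.

**Conjecture 5.1.** For all $2<p<q-1$ and $g\ge2$, the identities (2.2) hold in all degrees less than $(4p-6)(g-1)$.
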